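\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lto}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\stM}{\mathfrak{M}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GCD}{GCD}

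\title{Surface group representations and $\U(p,q)$-Higgs bundles
without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We give a short proof of the theorem of Bradlow, Garc\'{\i}a-Prada and
Gothen on existence, connectedness and rigidity for the moduli spaces of
$\U(p,q)$-Higgs bundles on a Riemann surface of genus at least two, and
for the corresponding spaces of surface group representations. The
variation of the stability parameter for holomorphic triples is replaced
by two dimension counts, and the study of the Hessian of the Morse
function by one explicit deformation.

No coprimality condition is needed, so the later connectedness theorem of
Bradlow, Garc\'{\i}a-Prada, Gothen and Heinloth is included. The method
also shows that the moduli spaces are normal and irreducible, with one
exception in genus two.

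\section{Introduction}\label{sec:intro}

The subject of this paper is the moduli space $\M(a,b)$ of
$\U(p,q)$-Higgs bundles on a compact Riemann surface $X$ of genus
$g\ge2$, with canonical bundle $K$. Such an object consists of vector
bundles $V$ and $W$, of ranks $p,q$ and degrees $a,b$, and of maps
\[
\beta\colon W\to V\otimes K,\qquad \gamma\colon V\to W\otimes K .
\]
Through non-abelian Hodge theory, these spaces describe the
representations of $\pi_1X$ in $\PU(p,q)$. Their basic properties were
established by Bradlow, Garc\'{\i}a-Prada and Gothen in \cite{BGG},
published in revised form as \cite{BGG1,BGG2}. Our aim is to obtain these
properties by a much shorter route.

The proof in \cite{BGG} has two parts. The first identifies the local
minima of the $L^2$-norm of the Higgs field as holomorphic triples, that
is, as objects with $\beta=0$ or $\gamma=0$. The second and longer part
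studies triples by varying a stability parameter. It describes the moduli
space for large values of the parameter, separately for equal and unequal
ranks, and estimates the change at each critical value using vortex
equations for holomorphic chains. With Heinloth, the same authors later
proved connectedness without any coprimality condition \cite{BGGH}, again
by combining the description of the minima with wall-crossing. Recently
Fr\"uh and Pe\'on-Nieto \cite{FP} gave another proof of the existence of
stable objects, based on spectral data and extensions, which also covers
Toledo invariant zero.

We keep the reduction to triples, but we never vary the stability
condition. The proof rests on four observations.
\begin{itemize}
\item If the map in a semistable triple does not have maximal rank, the
slopes of its kernel and cokernel differ by at least $2g-2$. Such triples
are then too few to fill a component. Since the triples of maximal rank
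form an irreducible family, so do the semistable ones.
\item Among triples of maximal rank the unstable ones have positive
codimension. Only two kinds of subobject could prevent this, and they are
excluded precisely by the bounds on the Toledo invariant.
\item A fixed point of the $\C^*$-action with $\beta\ne0$ and
$\gamma\ne0$ can be deformed by regluing it with a nilpotent local
endomorphism which commutes with the Higgs field. This works equally well
at singular and at reducible points.
\item The Milnor--Wood inequality bounds the Euler characteristic which
governs the strictly semistable locus, and so shows that the stable locus
is dense.
\end{itemize}

Several ingredients are borrowed. The use of the $\C^*$-action is due to
Hitchin \cite{Hi1,Hi2}, and we employ it in the algebraic form given by
Simpson \cite[\S11]{Si3}. From \cite{BGG} and \cite{Go} we take the proof
of the Milnor--Wood inequality and of rigidity, the idea of bounding
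kernels by semistability of the endomorphism bundle, and the pair of
extension classes used at a reducible fixed point. Triples with injective
map, and the stratification by rank, appear in \cite{MX,GHS}. Our
dimension counts are modelled on classical ones for vector bundles
\cite{AB,DL,RT}. No result of \cite{BGG,BGG1,BGG2,BGGH,FP} is assumed.
The general theorems that we quote are stated in Sections
\ref{subs:defs} and \ref{subs:deformation}.

To state the results, fix $p,q\ge1$ and put
\[
\tau=2\,\frac{qa-pb}{p+q},\qquad \tau_M=\min\{p,q\}(2g-2).
\]
The number $\tau$ is the Toledo invariant. We call the type $(p,q,a,b)$
\emph{rigid} if $p\ne q$ and $|\tau|=\tau_M$. Let $\M^s(a,b)$ be the
stable locus, and let $M(r,d)$ be the moduli space of polystable vector
bundles of rank $r$ and degree $d$. We write $\M(p,q,a,b)$ when the ranks
must be specified.

\begin{theorem}\label{thm:higgs}
Suppose that $|\tau|\le\tau_M$.
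\begin{itemize}
\item[$(1)$] If the type is not rigid, then $\M^s(a,b)$ is non-empty and
its closure is the connected space $\M(a,b)$. If also $\tau\ne0$, then
$\M^s(a,b)$ is smooth of the expected dimension $1+(p+q)^2(g-1)$.
\item[$(2)$] The space $\M(a,b)$ is non-empty and connected.
\item[$(3)$] If the type is rigid, then $\M^s(a,b)$ is empty. Every
polystable object is the sum of a $\U(r,r)$-Higgs bundle with maximal
$|\tau|$, where $r=\min\{p,q\}$, and a polystable vector bundle of rank
$|p-q|$. For $p<q$ and $\tau=\tau_M$ this gives an isomorphism
\[
\M(p,q,a,b)\cong\M(p,p,a,a-\tau_M)\times M(q-p,b-a+\tau_M).
\]
The other cases follow by dualizing and by exchanging $V$ and $W$.
\item[$(4)$] If $\GCD(p+q,a+b)=1$, then $\M(a,b)$ is smooth of the
expected dimension.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{BGG}, where (1) is stated for
$\tau\ne0$ and (2) in four special cases. In the notation of Section
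\ref{sec:reps}, the version for representations is as follows.

\begin{theorem}\label{thm:reps}
Suppose that $|\tau|\le\tau_M$.
\begin{itemize}
\item[$(1)$] If the type is not rigid, then $\Rep^*_\Gamma(a,b)$ and
$\Rep^*[a,b]$ are dense in $\Rep_\Gamma(a,b)$ and $\Rep[a,b]$
respectively, and $\Rep^*_\Gamma(a,b)$ is a smooth manifold of the
expected dimension.
\item[$(2)$] Both $\Rep_\Gamma(a,b)$ and $\Rep[a,b]$ are non-empty and
connected.
\item[$(3)$] If the type is rigid, every representation reduces to
$\U(r,r)\times\U(|p-q|)$, respectively to
$\mathrm{P}(\U(r,r)\times\U(|p-q|))$, with maximal $|\tau|$ on the first
factor. The space $\Rep_\Gamma(a,b)$ is the product of the two
representation spaces corresponding to the factors in Theorem
\ref{thm:higgs}(3).
\item[$(4)$] If $\GCD(p+q,a+b)=1$, then $\Rep_\Gamma(a,b)$ is a smooth
manifold of the expected dimension.
\end{itemize}
\end{theorem}

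The paper is arranged as follows. Section \ref{sec:reps} fixes the
notation for representations. Section \ref{sec:higgs} sets up the basic
dimension count, and proves rigidity and the density of the stable locus.
Section \ref{sec:morse} shows that every connected component contains a
triple, and Section \ref{sec:triples} proves irreducibility and existence
for triples. In Section \ref{sec:main} we deduce the two theorems, and
add a result on normality which is not needed for them.

\section{Representations of surface groups}\label{sec:reps}

Let $\Gamma$ be the central extension of $\pi_1X$ in which the product of
commutators $\prod[A_i,B_i]$ of the standard generators is required to be
central, rather than trivial. A $\U(p,q)$-bundle on $X$ reduces to
$\U(p)\times\U(q)$, and is determined topologically by the two degrees
$(a,b)$. Connections with constant central curvature on this bundle
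define representations $\Gamma\to\U(p,q)$, as in \cite[\S6]{AB}. The
conjugacy classes of the semisimple ones form the space
$\Rep_\Gamma(a,b)$.

Every flat $\PU(p,q)$-bundle lifts to a connection of this kind, with
$(a,b)$ well defined modulo $(p,q)\Z$. Let $\Rep[a,b]$ be the space of
conjugacy classes of semisimple representations $\pi_1X\to\PU(p,q)$ whose
invariant is the class of $(a,b)$. Projectivization is a continuous
surjection
\begin{equation}\label{eq:proj}
\Rep_\Gamma(a,b)\lto\Rep[a,b].
\end{equation}
A star denotes the subspace of representations which are irreducible on
$\C^{p+q}$. The map \eqref{eq:proj} takes $\Rep_\Gamma^*(a,b)$ onto
$\Rep^*[a,b]$.

\section{Higgs bundles}\label{sec:higgs}

\subsection{Definitions and basic facts}\label{subs:defs}

We write a $\U(p,q)$-Higgs bundle as $E=(V,W,\beta,\gamma)$, and also
regard it as the ordinary Higgs bundle $V\oplus W$ with Higgs field
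$\Phi=\left(\begin{smallmatrix}0&\beta\\ \gamma&0\end{smallmatrix}\right)$.
Its \emph{type} is $(p,q,a,b)$; in Sections \ref{sec:higgs} to
\ref{sec:triples} one of $p,q$ may be zero. Its rank is $n=p+q$ and its
slope is $\mu=(a+b)/n$. Thus
\begin{equation}\label{eq:tau}
\tau=2(a-p\mu)=2(q\mu-b).
\end{equation}
The invariants of objects $E',E''$ carry the corresponding primes.

A map $V'\oplus W'\to V''\oplus W''$ is \emph{even} if it preserves the
two summands and \emph{odd} if it exchanges them. Morphisms are even maps
commuting with the Higgs fields. The object $E$ is \emph{semistable}
(\emph{stable}) if all proper non-zero subobjects have slope at most
(less than) $\mu$. It is \emph{polystable} if it is a sum of stable
objects of equal slope. As usual, stability and semistability are open
conditions, stable objects have only scalar endomorphisms, and there are
Harder--Narasimhan and Jordan--H\"older filtrations. A semistable $E$ is
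also semistable as an ordinary Higgs bundle, since a maximal
destabilizing Higgs subbundle, being unique, would be preserved by
$\mathrm{diag}(1,-1)$.

We put
\[
\bar E=(W,V,\gamma,\beta),\qquad E^*=(V^*,W^*,\gamma^t,\beta^t).
\]
Both operations preserve stability and semistability, and change the sign
of $\tau$. A morphism $\bar E'\to E''$ is the same as an odd map
$E'\to E''$ commuting with the Higgs fields.

Let $\stM$ be the algebraic stack of semistable objects of a fixed type.
We quote the following general results.

\begin{itemize}
\item[(A)] \emph{Moduli spaces} \cite{Sch1,Sch2}, cf.\ \cite{Si3}.
Geometric Invariant Theory provides a quasi-projective moduli space
$\M=\M(a,b)$ corepresenting $\stM$. Two objects define the same point if
and only if they have the same Jordan--H\"older factors. Over $\M^s$ the
map $\stM\to\M$ is a $\C^*$-gerbe. The action
$t\cdot E=(V,W,t\beta,t\gamma)$ of $\C^*$ on $\M$ lifts to an ample line
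bundle. Since the Hitchin map is proper, $\lim_{t\to0}t\cdot x$ exists
for all $x\in\M$.
\item[(B)] \emph{Ordinary Higgs bundles.} The stable ones of rank $r$ and
fixed degree have a moduli space of dimension $2r^2(g-1)+2$ \cite{Ni}. A
tensor product of semistable ones is semistable
\cite[Corollary~3.8]{Si2}.
\item[(C)] \emph{Sheaves on a curve} \cite[Appendix~A]{Ho}. The stack of
exact sequences $0\to F_1\to F\to F_2\to0$ of coherent sheaves on $X$,
with fixed ranks and degrees, is irreducible.
\item[(D)] \emph{Non-abelian Hodge theory}
\cite{Hi1,Do,Co,Si1,Si2,GGM}. There is a homeomorphism
$\M(a,b)\cong\Rep_\Gamma(a,b)$ compatible with direct sums. It identifies
the endomorphisms of a representation on $\C^n$ with those of the
corresponding ordinary Higgs bundle, and it is a diffeomorphism over
$\Rep^*_\Gamma(a,b)$.
\end{itemize}

\subsection{Extensions and deformations}\label{subs:deformation}

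Let $\cHom^+$ and $\cHom^-$ denote the sheaves of even and of odd maps,
and consider the complex
\[
C^\bullet(E',E'')\colon\ \cHom^+(E',E'')\lto\cHom^-(E',E'')\otimes K,
\qquad f\mapsto\Phi''f-f\Phi'.
\]
Its kernel $\cZ(E',E'')$ is the sheaf of local morphisms. We write
$\Ext^i(E',E'')$ for its hypercohomology and $\chi(E',E'')$ for its Euler
characteristic, which depends only on the types and is additive in each
of them. By Riemann--Roch, $-\chi(E,E)=n^2(g-1)$. Serre duality gives
\begin{equation}\label{eq:serre}
\Ext^2(E'',E')\cong\Hom(\bar E',E'')^*.
\end{equation}

We use the standard deformation theory \cite{BR,GK}. The group $\Ext^0$
is $\Hom$, and $\Ext^1$ classifies extensions. The miniversal deformation
space of $E$ is cut out in $\Ext^1(E,E)$ by $\dim\Ext^2(E,E)$ equations.
Hence every irreducible component of the stack of all objects of the type
of $E$ has dimension at least $-\chi(E,E)$. Where $\Ext^2(E,E)=0$, the
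stack is smooth of that dimension.

A \emph{triple} $T=(V,W,\gamma)$ is a $\U(p,q)$-Higgs bundle with
$\beta=0$. For two triples, $C^\bullet(T',T'')$ has the direct summand
\begin{equation}\label{eq:triple-complex}
C_t^\bullet(T',T'')\colon\
\cHom(V',V'')\oplus\cHom(W',W'')\lto\cHom(V',W'')\otimes K,
\end{equation}
with the same kernel $\cZ(T',T'')$. We denote its hypercohomology by
$\Ext_t^i$ and its Euler characteristic by $\chi_t$. The previous
paragraph holds for the stack of triples, with $\Ext_t^i$ and $\chi_t$ in
place of $\Ext^i$ and $\chi$. So do the next definition and lemma.

\begin{definition}
A set of objects $E$ of fixed type has \emph{deficiency at least $c$} if
it lies in a countable union of constructible subsets of the stack, each
of dimension at most $-\chi(E,E)-c$. For a set of pairs $(E',E'')$ the
bound is $-\chi(E',E')-\chi(E'',E'')-c$.
\end{definition}

By the lower bound on the dimension of components, \emph{a set of
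positive deficiency contains no non-empty open subset of the stack}.

\begin{lemma}\label{lem:count}
Let $B$ be a set of pairs $(E',E'')$ of fixed types, of deficiency at
least $c$, on which $\dim\Ext^2(E'',E')=e$. Then the middle terms of the
extensions $0\to E'\to E\to E''\to0$ with $(E',E'')\in B$ form a set of
deficiency at least
\[
c-e-\chi(E',E'').
\]
\end{lemma}

\begin{proof}
The fibre of the stack of extensions over $(E',E'')$ is the quotient of
$\Ext^1(E'',E')$ by $\Hom(E'',E')$, of dimension $e-\chi(E'',E')$. So the
extensions in question have dimension at most
\[
-\chi(E',E')-\chi(E'',E'')-c+e-\chi(E'',E')
=-\chi(E,E)+\chi(E',E'')-c+e .
\]
Passing to the middle term is a representable morphism, since an
automorphism of an extension is determined by its action on $E$. It
therefore does not increase dimension.
\end{proof}

\begin{lemma}\label{lem:negative}
Let $E''$ be semistable, and suppose that all Harder--Narasimhan
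quotients of $E'$ have slope at least $\mu''$. Then every non-zero
subsheaf $F$ of $\cZ(E',E'')$ has $\chi(F)<0$.
\end{lemma}

\begin{proof}
Suppose first that $E'$ is semistable. By (B), the ordinary Higgs bundle
$\cHom(E',E'')$ is semistable of slope $\mu''-\mu'\le0$. Its Higgs field
kills $F$. Hence $\deg F\le0$ and $\chi(F)\le(1-g)\rk F<0$. In general
the Harder--Narasimhan filtration of $E'$, with quotients $E_i'$, induces
a filtration of $F$ whose quotients embed in the sheaves
$\cZ(E_i',E'')$.
\end{proof}

\subsection{Bounds on the invariants and rigidity}

\begin{lemma}[Milnor--Wood inequality]\label{lem:MW}
If $E$ is semistable, then $|\tau|\le\tau_M$. If moreover $p\le q$ and
$\tau=\tau_M$, then $\gamma$ is injective on every fibre.
\end{lemma}

\begin{proof}
Write $d(F)=\deg F-\mu\rk F$. Let $N=\ker\gamma$, and let $I\subset W$ be
the saturation of $\gamma(V)\otimes K^{-1}$, of rank $r$. The subobjects
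$N\oplus0$ and $V\oplus I$, and the generic isomorphism
$V/N\to I\otimes K$, give
\[
d(N)\le0,\qquad d(V)+d(I)\le0,\qquad d(V)-d(N)-d(I)\le r(2g-2).
\]
Adding these, we get $\tau=2d(V)\le r(2g-2)\le\tau_M$. The same bound for
$\bar E$ gives $-\tau\le\tau_M$. If $\tau=p(2g-2)$, then $r=p$ and the
third inequality is an equality, so $V\to I\otimes K$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:rigid}
Statement $(3)$ of Theorem \ref{thm:higgs} holds.
\end{proposition}

\begin{proof}
Using $\bar E$ and $E^*$, we may assume that $p<q$ and $\tau=\tau_M$. By
Lemma \ref{lem:MW}, $I=\gamma(V)\otimes K^{-1}$ is a subbundle of $W$, of
degree $a-\tau_M$. The proper subobject $E'=V\oplus I$ has Toledo
invariant $\tau_M$, and its slope is $a/p-(g-1)=\mu$ by \eqref{eq:tau}.
So $E$ is not stable, $E'$ and $W/I$ are semistable, and $E$ is their sum
if it is polystable. Since $\gamma$ is injective on fibres, the
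construction works in families. It defines a morphism of varieties
$E\mapsto(E',W/I)$, whose inverse is the direct sum.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $E'$ and $E''$ be semistable of the same slope. Then
\begin{equation}\label{eq:euler}
-\chi(E',E'')=(g-1)n'n''-(p'-q')\tau''+(p''-q'')\tau'\ge0 .
\end{equation}
The inequality is strict unless $E'\oplus E''$ has rigid type.
\end{lemma}

\begin{proof}
Riemann--Roch gives (cf.\ \cite{GN})
\[
\chi(E',E'')=(1-g)n'n''+(p'-q')(a''-b'')-(p''-q'')(a'-b').
\]
By \eqref{eq:tau} we have $a-b=(p-q)\mu+\tau$ for any object. On
substituting this, the terms in $\mu$ cancel and we obtain the equality
in \eqref{eq:euler}. Now put $\nu=2\min\{p,q\}$ and $\delta=|p-q|$. Then
$n=\nu+\delta$, and Lemma \ref{lem:MW} says that $|\tau|\le(g-1)\nu$.
Therefore
\[
-\chi(E',E'')\ge(g-1)n'n''-\delta'|\tau''|-\delta''|\tau'|
\ge(g-1)(\nu'\nu''+\delta'\delta'')\ge0 .
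\]
Suppose that equality holds throughout. Since the lower bounds are
symmetric, we may assume that $\nu''=0$. Then $\tau''=0$ and
$\delta''>0$, which forces $\delta'=0$ and $|\tau'|=(g-1)\nu'$. The sum
$E'\oplus E''$ has $\delta=\delta''$, $\nu=\nu'$ and $\tau=\tau'$, so its
type is rigid.
\end{proof}

\subsection{The stable locus}

Let $\M^*\subset\M^s$ be the open set where $E\not\cong\bar E$. Since
$\bar E$ has Toledo invariant $-\tau$, we have $\M^*=\M^s$ whenever
$\tau\ne0$.

\begin{proposition}\label{prop:dense}
Every irreducible component of $\stM$ has dimension $n^2(g-1)$. The space
$\M^*$ is smooth of dimension $1+n^2(g-1)$ at each of its points, and it
is dense in $\M$ if the type is not rigid.
\end{proposition}

\begin{proof}
We use induction on $n$, and divide the semistable objects into classes.

If $E$ is stable and $E\not\cong\bar E$, then $\Ext^2(E,E)=0$ by
\eqref{eq:serre}. So $\stM$ is smooth of dimension $n^2(g-1)$ at $E$, and
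$\M$ is smooth of dimension one more.

If $E$ is stable and $E\cong\bar E$, then an odd automorphism commutes
with $\Phi$. Its square is a scalar, which we may take to be $1$. Using
it to identify $W$ with $V$, we get $E=(V,V,\theta,\theta)$, where
$(V,\theta)$ is a stable ordinary Higgs bundle of rank $p$. By (B) the
latter form a stack of dimension $2p^2(g-1)+1$. So these $E$ have
deficiency at least
\begin{equation}\label{eq:selfconj}
2p^2(g-1)-1\ge1 .
\end{equation}

If $E$ is strictly semistable, there is an extension
$0\to E'\to E\to E''\to0$ with $E'$ stable and $E''$ semistable, both of
slope $\mu$. By \eqref{eq:serre}, the number $e$ of Lemma \ref{lem:count}
is $\dim\Hom(\bar E',E'')$. Hence $\bar E'$ occurs at least $e$ times
among the Jordan--H\"older factors of $E''$. There are two cases.
\begin{itemize}
\item[(a)] \emph{$\bar E'$ is a factor of $E''$.} Formula
\eqref{eq:euler} gives $-\chi(E',\bar E')=n'^2(g-1)\ge1$, and the other
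factors contribute non-negatively. So $-\chi(E',E'')\ge e$. Given $E''$,
there are only finitely many choices of $E'$, each a point of dimension
$-1$ in its stack. By induction we may therefore take
$c=n'^2(g-1)+1$ in Lemma \ref{lem:count}. These $E$ have deficiency at
least $2$.
\item[(b)] \emph{$\bar E'$ is not a factor of $E''$.} Then $e=0$, and by
induction we may take $c=0$. These $E$ have deficiency at least
$-\chi(E',E'')$. By Lemma \ref{lem:euler} this is non-negative, and it is
positive if the type is not rigid.
\end{itemize}
All the classes have non-negative deficiency, which proves the first
statement. If the type is not rigid, all but the first have positive
deficiency. The first class is then dense in $\stM$, and so $\M^*$ is
dense in $\M$.
\end{proof}

\section{Morse theory}\label{sec:morse}

\subsection{Minima of the $\C^*$-action}

In place of the $L^2$-norm we use the weights of the $\C^*$-action, as in
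\cite[\S11]{Si3}.

\begin{definition}
A fixed point $x\in\M$ is a \emph{minimum} if there is no $y\ne x$ with
$\lim_{t\to\infty}t\cdot y=x$.
\end{definition}

\begin{lemma}\label{lem:minima-exist}
Every connected component of $\M$ contains a minimum.
\end{lemma}

\begin{proof}
By (A), $\M$ embeds equivariantly in the space of lines in a
finite-dimensional representation of $\C^*$. A fixed point is a line of
pure weight. If $y$ is not fixed, it is spanned by a vector with
components of several weights. Its limit as $t\to0$ has the lowest of
these weights, and its limit as $t\to\infty$ has the highest. The first
limit always lies in $\M$, in the connected component of $y$. So each
component contains fixed points, and one of least weight among them is a
minimum.
\end{proof}

We recall the shape of the fixed points \cite[\S4]{Si2}. Let the
polystable object $E$ represent one. Then $\C^*$ permutes the finitely
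many isomorphism classes of its stable summands, and so fixes each of
them. For each summand $G$ there is thus an even bundle automorphism $u$
with $u\Phi=2\Phi u$. The eigenvalues of $u$ are constant. The Higgs
field maps the generalized $\lambda$-eigenbundle in $V$ to the
generalized $2\lambda$-eigenbundle in $W$, and likewise from $W$ to $V$.
Since $G$ is indecomposable, it follows that
\begin{equation}\label{eq:hodge}
G=F_0\oplus\dots\oplus F_m,\qquad \Phi(F_i)\subset F_{i+1}\otimes K,
\end{equation}
where the $F_i$ lie alternately in $V$ and $W$, and $\Phi|_{F_i}\ne0$ for
$i<m$. A map between graded bundles has \emph{weight} $k$ if it raises
the index by $k$.

\subsection{Minima as triples}

\begin{proposition}\label{prop:minima}
If the polystable object $E$ represents a minimum, then $\beta=0$ or
$\gamma=0$.
\end{proposition}

\begin{proof}
Suppose that $E$ represents a fixed point $x$, and that $\beta\ne0$ and
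$\gamma\ne0$. Grade its stable summands as in \eqref{eq:hodge}. The
sheaves $\cZ$ then split into summands $\cZ_k$ of weight $k$.

\smallskip
\emph{Step 1. There are a decomposition $E=H\oplus R$ and an integer
$k>0$ such that $H$ is stable or the sum of two non-isomorphic stable
objects, and $\cZ_k(G,H)\ne0$ for each stable summand $G$ of $H$.}

Suppose that some stable summand has $m\ge2$. Take it as $H$, put $k=2$,
and trivialize $K$ on an open set. If $\Phi^2\ne0$ on $H$, then $\Phi^2$
is a non-zero local section of $\cZ_2(H,H)$. If $\Phi^2=0$ on $H$, then
$\Phi\psi\Phi$ commutes with $\Phi$ for every local endomorphism $\psi$
of $F_1$, extended by zero. It is even of weight $2$. It is non-zero for
a suitable $\psi$, because $\Phi$ is non-zero on both $F_0$ and $F_1$.

Otherwise all summands have $m\le1$. Then there are summands $E'$ with
$\gamma'\ne0=\beta'$ and $E''$ with $\beta''\ne0=\gamma''$. Take
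$H=E'\oplus E''$ and $k=1$. The graded pieces of $H$ are
$F_0=V'\oplus W''$ and $F_1=W'\oplus V''$. Any map $F_0\to F_1$ commutes
with $\Phi$, since both composites vanish. So
$\cZ_1(E',H)=\cHom(V',V'')$ and $\cZ_1(E'',H)=\cHom(W'',W')$, and these
are non-zero.

\smallskip
\emph{Step 2. The deformation.}
By Lemma \ref{lem:negative}, $H^1(X,\cZ_k(G,H))\ne0$ for each $G$. Cover
$X$ by two affine open sets $U$ and $U'$. Choose a section $\eta$ of
$\cZ_k(H,H)=\bigoplus_G\cZ_k(G,H)$ over $U\cap U'$ such that no component
$\eta|_G$ is a \v{C}ech coboundary. As $\eta$ is nilpotent, $1+s\eta$ is
an automorphism of the $\U(p,q)$-Higgs bundle $H|_{U\cap U'}$ for every
$s\in\C$. Gluing $H|_U$ to $H|_{U'}$ by this automorphism gives an
algebraic family $H_s$ with $H_0=H$.

Conjugation by the map which acts as $t^i$ on $F_i$ multiplies $\Phi$ by
$t$ and $\eta$ by $t^k$. Hence
\[
H_{t^{-k}}\cong t\cdot H_1 .
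\]
By openness $H_s$ is semistable for $s$ near $0$, and so for all $s$. The
point $y\in\M$ defined by $H_1\oplus R$ thus satisfies
$\lim_{t\to\infty}t\cdot y=x$.

\smallskip
\emph{Step 3. We have $y\ne x$.}
If $y=x$, then $H_1$ and $H$ have the same Jordan--H\"older factors. So
some stable summand $G$ of $H$ embeds in $H_1$. The embedding is given by
sections $h$ and $h'$ of $\cZ(G,H)$, over $U$ and $U'$ respectively, with
$h'=(1+\eta)h$ on $U\cap U'$. In terms of weight components,
\[
h'_j-h_j=\eta\,h_{j-k}\qquad\text{for all }j .
\]
Let $w$ be the least weight occurring in $h$ or $h'$. Then $h_w$ and
$h'_w$ agree on $U\cap U'$ and define a non-zero morphism $G\to H$. The
summands of $H$ are stable and non-isomorphic, so this morphism is
$\lambda$ times the inclusion, with $\lambda\in\C^*$. In particular
$w=0$. Taking $j=k$ gives $h'_k-h_k=\lambda\,\eta|_G$, contrary to the
choice of $\eta$. Thus $y\ne x$, and $x$ is not a minimum.
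\end{proof}

\section{Holomorphic triples}\label{sec:triples}

In this section deficiency refers to the stack of triples and to
$\chi_t$. A triple is called semistable if it is semistable as a
$\U(p,q)$-Higgs bundle. In the language of \cite{BGG}, the stability
parameter is fixed at $2g-2$.

\subsection{Triples of maximal rank}

We say that $T$ has \emph{maximal rank} if the generic rank of $\gamma$
is $\min\{p,q\}$. This is an open condition.

If $\gamma'$ is injective as a map of sheaves, then at a general point of
$X$ every map $V'\to W''\otimes K$ factors through it. So, for any $T''$,
the differential in \eqref{eq:triple-complex} has torsion cokernel, of
length $\ell$ say. It follows that $\Ext_t^2(T',T'')=0$, and that
\begin{equation}\label{eq:injective}
\begin{aligned}
\chi_t(T',T'')&=\chi(\cZ(T',T''))-\ell,\\
\rk\cZ(T',T'')&=p'p''+(q'-p')q''.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:maxrank}
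The stack of triples of maximal rank and fixed type, if non-empty, is
smooth and irreducible of dimension $-\chi_t(T,T)$. It is non-empty if
$p<q$, or if $p=q$ and $\tau\le\tau_M$.
\end{lemma}

\begin{proof}
Replacing $T$ by $(W^*,V^*,\gamma^t)$ if necessary, we may assume that
$p\le q$, so that $\gamma$ is injective. Then $\Ext^2_t(T,T)=0$, which
gives smoothness and the dimension. To give $T$ is to give an exact
sequence
\[
0\lto V\lto W\otimes K\lto Q\lto0
\]
of coherent sheaves with locally free middle term. This is an open
condition on the sequence, so irreducibility follows from (C). For $p<q$
a split sequence of vector bundles provides an example. For $p=q$, take
$V$ to be a subsheaf of $W\otimes K$ of colength $\tau_M-\tau$.
\end{proof}

\subsection{Irreducibility}

\begin{proposition}\label{prop:irreducible}
The stack of semistable triples of fixed type, if non-empty, is
irreducible of dimension $-\chi_t(T,T)$.
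\end{proposition}

\begin{proof}
By Lemma \ref{lem:maxrank}, it is enough to show that the semistable
triples which are not of maximal rank have positive deficiency. Let $T$
be such a triple. Then $N=\ker\gamma$ and $Q=\coker\gamma$ both have
positive rank. Now $N$ defines a subobject of $T$, and $Q\otimes K^{-1}$
modulo torsion defines a quotient. Hence
\[
\mu(N)\le\mu\le\mu(Q)-(2g-2).
\]
Consider the extension $0\to T'\to T\to T''\to0$ in which
\[
T'=(N,0,0),\qquad T''=(V/N,W,\gamma).
\]
Both triples have maximal rank, so we may take $c=0$ in Lemma
\ref{lem:count}. Also $e=0$, because the second term of
$C_t^\bullet(T'',T')$ vanishes. Finally,
\begin{align*}
-\chi_t(T',T'')&=\chi(N^*\otimes W\otimes K)-\chi(N^*\otimes V/N)
=\chi(N^*\otimes Q)\\
&=\rk N\,\rk Q\,\bigl(\mu(Q)-\mu(N)+1-g\bigr)\ge g-1>0 .
\end{align*}
Applying Lemma \ref{lem:count} to each possible type of $T'$ completes
the proof.
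\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:existence}
If $1\le p\le q$ and $0\le\tau\le\tau_M$, there is a semistable triple of
type $(p,q,a,b)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:maxrank}, the triples with $\gamma$ injective form a
non-empty open set. It is enough to show that the unstable ones among
them have positive deficiency. Let $T$ be one of these. Write
\[
0\lto T'\lto T\lto T''\lto0,
\]
where $T''$ is the last Harder--Narasimhan quotient. Thus $T''$ is
semistable, all Harder--Narasimhan quotients of $T'$ have slope greater
than $\mu''$, and $\mu'>\mu$. The map $\gamma'$ is injective.

By Lemma \ref{lem:maxrank} for $T'$ and Proposition
\ref{prop:irreducible} for $T''$, we may take $c=0$ in Lemma
\ref{lem:count}. The condition on slopes gives $\Hom(\bar T',T'')=0$. By
\eqref{eq:serre}, $\Ext^2(T'',T')$ vanishes, and so does its summand
$\Ext_t^2(T'',T')$. Hence $e=0$. It remains to prove that
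$\chi_t(T',T'')<0$.

Suppose not. Then \eqref{eq:injective} and Lemma \ref{lem:negative} force
$\cZ(T',T'')=0$ and $\ell=0$. So the differential in
\eqref{eq:triple-complex} is an isomorphism and, as $q'\ge p'$,
\[
p'p''=(q'-p')q''=0 .
\]
If $p'=0$, then $q'>0$ and so $q''=0$. Thus $T'=(0,W,0)$, and
\eqref{eq:tau} gives
\[
\mu'=\mu-\frac{\tau}{2q}\le\mu .
\]
If $p'>0$, then $p''=0$, so $q''>0$ and $q'=p'=p$. Up to sign, the
differential is now the map
$\cHom(W',W'')\to\cHom(V,W'')\otimes K$ given by composition with
$\gamma'$. Hence $\gamma'\colon V\to W'\otimes K$ is an isomorphism, and
\[
\mu'=\frac ap-(g-1)=\mu+\frac{\tau-\tau_M}{2p}\le\mu .
\]
In both cases we contradict $\mu'>\mu$.
\end{proof}

\section{Existence and connectedness}\label{sec:main}

We use freely that a Zariski connected complex variety is connected in
the classical topology, and that a Zariski dense open subset is dense in
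the classical topology.

\subsection{Moduli spaces of $\U(p,q)$-Higgs bundles}

\begin{proof}[Proof of Theorem \ref{thm:higgs}]
Using $\bar E$ and $E^*$, we may assume that $p\le q$ and
$0\le\tau\le\tau_M$.

We begin with (2). Let $\mathcal N\subset\M(a,b)$ be the image of the
stack of semistable triples. It is non-empty by Proposition
\ref{prop:existence} and connected by Proposition
\ref{prop:irreducible}. By Lemma \ref{lem:minima-exist} and Proposition
\ref{prop:minima}, every connected component of $\M(a,b)$ contains a
polystable $E$ with $\beta=0$ or $\gamma=0$. If $\gamma=0$, then
$V\oplus0$ is a subobject of slope $\mu+\tau/2p\ge\mu$. By polystability
it is a direct summand, and so $\beta=0$ as well. Thus every component
meets $\mathcal N$, and (2) follows.

Statement (1) follows from (2) and Proposition \ref{prop:dense}, and (3)
is Proposition \ref{prop:rigid}.

For (4), coprimality means that $r\mu$ is not an integer for $0<r<n$.
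Hence every semistable object is stable, and $\tau=2(a-p\mu)\ne0$. So
$\M(a,b)=\M^*$, and Proposition \ref{prop:dense} applies.
\end{proof}

\subsection{Moduli spaces of representations}

\begin{proof}[Proof of Theorem \ref{thm:reps}]
The endomorphisms of a polystable $E$, regarded as an ordinary Higgs
bundle, form the space $\Hom(E,E)\oplus\Hom(\bar E,E)$. This is
one-dimensional exactly when $E\in\M^*$. A semisimple representation is
irreducible exactly when its endomorphisms are scalars. So (D) identifies
$\M^*$ with $\Rep_\Gamma^*(a,b)$. The statements about
$\Rep_\Gamma(a,b)$ now follow from (D), Theorem \ref{thm:higgs} and
Proposition \ref{prop:dense}. Those about $\Rep[a,b]$ follow by applying
the continuous surjection \eqref{eq:proj}.
\end{proof}

\subsection{Normality}

The estimates in the proof of Proposition \ref{prop:dense} give a little
more, by the method that Simpson used for ordinary Higgs bundles
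\cite[\S11]{Si3}.

\begin{theorem}\label{thm:normal}
Let $|\tau|\le\tau_M$, and exclude the case $g=2$, $p=q=1$, $a=b$. Then
$\M(a,b)$ is normal and irreducible. If the type is not rigid, the spaces
$\M^s(a,b)$, $\Rep^*_\Gamma(a,b)$ and $\Rep^*[a,b]$ are therefore
themselves connected.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dense}, $\stM$ has dimension $-\chi(E,E)$, so it
is a local complete intersection. It is smooth wherever
$\Hom(\bar E,E)=0$. We claim that the remaining objects have deficiency
at least $2$.

For the stable ones this follows from \eqref{eq:selfconj}, since one case
has been excluded. If $E$ is strictly semistable, choose the stable
subobject $E'$ inside the image of a non-zero morphism $\bar E\to E$.
Then $\bar E'$ is a Jordan--H\"older factor of $E$. In case (a) of the
proof of Proposition \ref{prop:dense} the deficiency is at least $2$. In
case (b) we must have $\bar E'\cong E'$, so $p'=q'$ and $\tau'=0$. Then
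\eqref{eq:euler} gives $-\chi(E',E'')=(g-1)n'n''\ge2$. This proves the
claim.

By Serre's criterion $\stM$ is normal, and normality passes to the
quotient $\M(a,b)$. A connected normal variety is irreducible, and its
non-empty Zariski open subsets are connected.
\end{proof}

\begin{remark}
The exception is necessary. If $g=2$, $p=q=1$ and $a=b$, the objects with
$V\cong W$ form a proper closed subset of $\M(a,a)$ of dimension
$g+2g-1=5$. This is the dimension of $\M(a,a)$, which is therefore
reducible. Compare the result of March\'e and Wolff \cite{MW} that in
genus two the non-elementary $\mathrm{PSL}(2,\mathbb R)$-representations
of Euler class zero form a disconnected set.
\end{remark}

\end{document}
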